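# Long Exact Homology Sequences beyond Normal Chain Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract** Peschke and Van der Linden proved that, in a di-exact category, a short exact sequence of normal chain complexes has a long exact homology sequence. We extend this theorem to all chain complexes whose differentials are composites of normal maps. Their homology is a lattice. Whenever these lattices are represented by objects, as happens for subnormal and cosubnormal complexes, we obtain a long exact sequence in the category itself.

The proof rests on a new characterization of di-exactness: it holds exactly when composites of normal maps admit a calculus of subobject chasing which respects short exact sequences. We also show that the theorem has no analogue for arbitrary complexes, and that its notion of exactness cannot be strengthened in general.

## Introduction

### The long exact sequence for normal complexes

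A category is *z-exact* if it has a zero object, kernels and cokernels. A map is *normal* if it is a normal epimorphism followed by a normal monomorphism. A z-exact category is *di-exact* if it satisfies (ANN): a normal monomorphism followed by a normal epimorphism is always a normal map. Examples include semiabelian categories, their opposites, and Puppe-exact categories.

In a di-exact category, a short exact sequence of chain complexes has a long exact homology sequence, provided all differentials of all three complexes are normal [PV, Theorem 2.4.2]. However, normal maps do not compose, and non-normal complexes already occur in [PV]. Homology is defined there for weakly normal complexes, in two variants $H^c$ and $H^k$. Moreover, a degreewise normal map of long exact sequences has a subnormal kernel complex and a cosubnormal cokernel complex [PV, Theorem 2.4.4]. The long exact sequence of [PV] does not cover these classes.

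### Objectives

Call a map *polynormal* if it is a finite composite of normal maps, and a complex polynormal if its differentials are. All the complexes just mentioned are polynormal, as is every complex of nilpotent groups. Call composable maps $u$, $v$ *weakly exact* if $\ker v=\ker(\operatorname{coker}u)$.

**Main Theorem** (4.2–4.4) *In a di-exact category $\mathcal X$, every polynormal complex $C$ has homology lattices $\mathcal H_n(C)$, and these are all trivial if and only if $C$ is exact. Let $A\to B\to C$ be a short exact sequence of complexes with $B$ polynormal. Then $A$ and $C$ are polynormal, and the following hold.*

1. *There is a weakly exact sequence*
$$\cdots\to\mathcal H_n(A)\to\mathcal H_n(B)\to\mathcal H_n(C)\to\mathcal H_{n-1}(A)\to\cdots$$
2. *If these lattices are represented by objects of $\mathcal X$, then the sequence is induced by a long exact sequence in $\mathcal X$.*
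3. *This is the case whenever each of $A$, $B$, $C$ is subnormal or cosubnormal. The objects are $H^c_n$ for a subnormal complex and $H^k_n$ for a cosubnormal one.*

Theorem 2.4.2 of [PV] is the case of (3) in which all three complexes are normal.

The main difficulty is that a di-exact category has too few subobjects for a diagram chase. A composite of two normal epimorphisms need not be the cokernel of its kernel, so its kernel does not record everything that it collapses. We supply the missing subobjects formally. The outcome is Theorem 3.2: *a z-exact category is di-exact if and only if its polynormal maps carry a noetherian form in which all short exact sequences are exact.*

The strongest conceivable statement would be a long exact sequence for all complexes in every di-exact category. We disprove it, even allowing weak exactness and an arbitrary z-exact target (5.3). For polynormal complexes, weak exactness cannot in general be upgraded to exactness, whatever the target (5.4).

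### Relation to other work

Noetherian forms are the self-dual framework for diagram chasing of Goswami and Z. Janelidze [GJ]. Their homological lemmas are developed in [DGJRV]. Homology with values in lattices goes back to Grandis [Gr]. The Notes below say what we take from these sources.

Since [PV], Afsa has studied di-exactness through lattices of normal subobjects [Af], and the Snake Lemma has been extended to 2-categories [CMV]. The di-exact homological categories of [CJMR] are those in which polynormal maps are already normal.

### Preliminaries

We use the terminology of [PV]. In particular, a sequence is *long exact* if it is spliced from short exact sequences. The tags z-Ex and DEx indicate that the ambient category $\mathcal X$ is z-exact, respectively di-exact. We work in a universe in which $\mathcal X$ is small.

## 1 Polynormal Maps and Paths

We first factor polynormal maps. Then we explain how to restrict an iterated subquotient along a normal monomorphism or a normal epimorphism. We use two standard facts about z-exact categories, and their duals; see [PV, Sections 1.5–1.8].

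- **(Z1)** The pullback of $\ker g$ along any map $f$ exists and equals $\ker(gf)$.
- **(Z2)** Normal epimorphisms are left orthogonal to monomorphisms. In particular, a monic normal epimorphism is invertible.

Let $\mathcal M$ be the class of finite composites of normal monomorphisms, and $\mathcal E$ the class of finite composites of normal epimorphisms. The polynormal maps form a subcategory $\mathcal X_p$ of $\mathcal X$.

**1.1 Lemma (Factoring polynormal maps – DEx)**

(i) Every polynormal map is a composite $me$ with $m\in\mathcal M$ and $e\in\mathcal E$, uniquely up to isomorphism.

(ii) If $nu$ is polynormal and $n$ is monic, then $u$ is polynormal. Dually, an epimorphism may be cancelled on the right.

**Proof** (i) Use (ANN) repeatedly to move the normal monomorphisms to the left. Uniqueness follows from (Z2).

(ii) Write $nu=me$. By (Z2), there is $m'$ with $u=m'e$ and $nm'=m$. As $n$ is monic, $m'$ is the pullback of $m$ along $n$. So $m'\in\mathcal M$ by (Z1). ∎

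**1.2 Definition (Zigzags, paths, ladders)**
A *zigzag* is a finite chain of arrows, each pointing forward or backward, and each labelled as a normal monomorphism or a normal epimorphism.

A *path* is a zigzag in which the monomorphisms point backward and the epimorphisms point forward. Its arrows are called *mono steps* and *epi steps*. Thus a step passes from an object to a normal subobject or a normal quotient. We list steps in the order of traversal, and write $p\cdot p'$ for concatenation.

A *ladder* between two zigzags with the same labels and directions is a family of maps of $\mathcal X$ between corresponding objects, making all squares commute. These maps are its *rungs*. They need not be polynormal.

From here to the end of Section 2, $\mathcal X$ is di-exact. Two steps $\sigma$, $\tau$ starting at the same object span a commutative square:

- for two mono steps, their pullback;
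- for two epi steps, their pushout;
- for a mono step $k$ and an epi step $r$, the normal factorization $rk=me$.

Write $\sigma/\tau$ for the side opposite to $\sigma$. It is a step of the same type as $\sigma$ which starts where $\tau$ ends. In the third case, $k/r=m$ and $r/k=e$.

These squares are *functorial*: a morphism between two pairs of steps extends uniquely to the fourth corners. This follows from the universal properties in the first two cases, and from (Z2) in the third.

Pasting squares, we define a path $p/\tau$ and a step $\tau/p$ for each path $p$ starting where $\tau$ does:
$$(\sigma\cdot p)/\tau=(\sigma/\tau)\cdot\bigl(p/(\tau/\sigma)\bigr),\qquad \tau/(\sigma\cdot p)=(\tau/\sigma)/p. \tag{1}$$

**1.3 Definition (Nested pair)**
A mono step $k$ and an epi step $r$ starting at the same object are *nested* if $\operatorname{coker}(k)\ker(r)=0$.

This condition is self-dual. If it holds and $rk=me$, then the paths $(k,e)$ and $(r,m)$ describe the same subquotient. The next lemma shows that this situation survives restriction.

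**1.4 Lemma (Restricting a nested pair – DEx)**
Let $(k,r)$ be nested at $X$, with normal factorization $rk=me$.

(i) We have $\operatorname{coker}k=cr$, where $c=\operatorname{coker}m$.

(ii) For every step $\tau$ at $X$, the steps $k'=k/\tau$ and $r'=r/\tau$ are nested. If $r'k'=m'e'$ is their normal factorization, then
$$(k,e)/\tau=(k',e'),\qquad (r,m)/\tau=(r',m'),\qquad \tau/(k,e)=\tau/(r,m).$$

**Proof** (i) The map $q=\operatorname{coker}k$ kills $\ker r$, so $q=cr$ with $c$ epic. Now $hm=0$ if and only if $hrk=0$. This holds if and only if $hr$ factors through $cr$, that is, if and only if $h$ factors through $c$.

(ii) By duality, we may assume that $\tau$ is a normal monomorphism $t$. Its squares with $k$ and $r$ are a pullback $tk'=kt_K$ and a normal factorization $rt=t_Rr'$.

Since $k'=\ker(qt)$, the normal factorization of $qt$ is $jq'$, with $q'=\operatorname{coker}k'$. From $jq'=ct_Rr'$ we see that $q'$ kills $\ker r'$. So $(k',r')$ is nested. By (i), $q'=c'r'$ with $c'=\operatorname{coker}m'$, and therefore $jc'=ct_R$.

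Consequently, $m'=\ker c'=\ker(ct_R)$ is the pullback of $m=\ker c$ along $t_R$. Let $t_I$ be the other projection, a normal monomorphism with $mt_I=t_Rm'$. Then $(r,m)/t=(r',m')$ and $t/(r,m)=t_I$. Finally,
$$mt_Ie'=t_Rr'k'=rkt_K=met_K .$$
So $t_Ie'$ is the normal factorization of $et_K$. This gives $(k,e)/t=(k',e')$ and $t/(k,e)=t_I$. ∎

## 2 Virtual Subobjects

A path from a group $G$ to the trivial group determines a subnormal subgroup of $G$, namely the preimage of that trivial group. In general, we take such paths themselves as substitutes for subobjects. We order them, show that the order does not collapse, and complete it to a lattice.

**2.1 Definition (Flags – DEx)**
A *flag* on $X$ is a path from $X$ to a zero object. Let $\le$ be the preorder on flags generated by two rules.

- **(F1)** $a\le b$ if, after inserting identity steps of either type into $a$ and $b$, there is a ladder from $a$ to $b$ with first rung $1_X$.
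- **(F2)** $u\cdot(r,m)\cdot v\le u\cdot(k,e)\cdot v$ whenever $(k,r)$ is nested, with normal factorization $rk=me$.

Let $L(X)$ be the associated poset.

Passing to $\mathcal X^{op}$ interchanges the two types of steps and reverses this order. So we may argue by duality. By (F1), $L(0)$ is a singleton, and the class of $a/\tau$ does not depend on the choice of squares.

For a normal monomorphism $k$ and a normal epimorphism $q$, put
$$k_*a=k\cdot a,\qquad k^*b=b/k,\qquad q_*a=a/q,\qquad q^*b=q\cdot b .$$

**2.2 Lemma (Direct and inverse images of flags – DEx)**

(i) These four operations are monotone.

(ii) We have $k_*\dashv k^*$ with $k^*k_*=1$, and $q_*\dashv q^*$ with $q_*q^*=1$.

(iii) For normal monomorphisms $k_i$, the map $k_{1*}\cdots k_{s*}$ depends only on the composite $k_1\cdots k_s$.

**Proof** (i) Prefixing a step clearly respects (F1) and (F2). The operation $a\mapsto a/\tau$ turns identity steps into identity steps. It turns ladders into ladders, because the squares are functorial. So it respects (F1). It respects (F2) by Lemma 1.4(ii), applied to the step $\tau/u$.

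(ii) Since $k/k$ is an identity, $k^*k_*a=a$. There is a ladder from $k\cdot(b/k)$ to $1_X\cdot b$. Its rungs are $1_X$, followed by the maps $k/p$, where $p$ runs through the initial segments of $b$. So $k_*k^*b\le b$. The claim about $q$ is dual.

(iii) Suppose $k_1\cdots k_s=l_1\cdots l_t$. The partial composites $k_1\cdots k_i$, followed by the partial composites $l_j\cdots l_t$ and by identities, form a ladder
$$(k_1,\dots,k_s,1,\dots,1)\cdot a\longrightarrow(1,\dots,1,l_1,\dots,l_t)\cdot a .$$
By symmetry, there is also a ladder in the other direction. ∎

Applying (ii) to $0\to X$, we see that this mono step is the least element $\bot$ of $L(X)$. Dually, the epi step $X\to0$ is the greatest element $\top$.

Call a flag *null* if all its epi steps are invertible.

**2.3 Lemma (The order does not collapse – DEx)**
If $a\le b$ and $b$ is null, then $a$ is null. Hence every flag representing $\bot$ is null, and $L(X)$ is a singleton only if $X=0$.

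**Proof** Consider a ladder as in (F1), with rungs $f_i$ and $f_0=1_X$. We show inductively that the rungs are monic and the epi steps of $a$ are invertible. At mono steps we have $f_{i-1}k=lf_i$, so $f_i$ is monic. At epi steps we have $f_iq=rf_{i-1}$ with $r$ invertible. So $q$ is monic, hence invertible, and $f_i$ is monic.

In (F2), suppose that $e$ is invertible. Write $\ker r=kn$. Then $men=rkn=0$, so $n=0$ and $r$ is invertible.

The last assertions hold because the flag $0\to X$ is null, while $X\to 0$ is null only for $X=0$. ∎

**2.4 Lemma (Flags and short exact sequences – DEx)**
Let $K\xrightarrow{k}X\xrightarrow{q}Q$ be short exact. Then $k_*\top=q^*\bot$. Writing $\kappa$ for this element, we have isomorphisms
$$k_*\colon L(K)\to[\bot,\kappa],\qquad q^*\colon L(Q)\to[\kappa,\top].$$

**Proof** The pair $(k,q)$ is nested, and $qk$ factors through $0$. So (F2) gives $q^*\bot\le k_*\top$. By (1), $q_*k_*\top=\bot$, which gives the opposite inequality.

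We claim that
$$a\le k\cdot(a/k)\quad\text{whenever }a/q\text{ is null}. \tag{2}$$
We use induction on the length of $a$, for all short exact sequences at once. For length zero, $X=0$ and there is nothing to prove.

*Case 1: $a=l\cdot a'$ with $l$ a mono step.* The normal epimorphism $q/l$ has kernel $\ker(ql)=k/l$, and $a'/(q/l)$ is null. By induction and Lemma 2.2(iii),
$$a\le l\cdot(k/l)\cdot\bigl(a'/(k/l)\bigr)=k\cdot(l/k)\cdot\bigl(a'/(k/l)\bigr)=k\cdot(a/k).$$

*Case 2: $a=r\cdot a'$ with $r$ an epi step.* Here $r/q$ is invertible, so $q=(r/q)^{-1}(q/r)\,r$. Thus $(k,r)$ is nested. Write $rk=me$. By Lemma 1.4(i), $q/r$ is a cokernel of $m$. As $a'/(q/r)$ is null, induction and (F2) give
$$a\le(r,m)\cdot(a'/m)\le(k,e)\cdot(a'/m)=k\cdot(a/k).$$

This proves (2). Now let $a\le\kappa$. Then $q_*a=\bot$, so $a/q$ is null by Lemma 2.3. With (2) and Lemma 2.2(ii), we get $a=k_*k^*a$. Hence $k_*$ is an isomorphism onto $[\bot,\kappa]$. The claim about $q^*$ is dual. ∎

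Recall that the Dedekind–MacNeille completion of a poset is the complete lattice, unique up to isomorphism, in which the poset is both join-dense and meet-dense. The embedding preserves all existing meets and joins [DP, Chapter 7].

**2.5 Definition (Virtual subobject – DEx)**
Let $V(X)$ be the Dedekind–MacNeille completion of $L(X)$. Its elements are the *virtual subobjects* of $X$.

**2.6 Proposition (Functoriality of virtual subobjects – DEx)**
The operations above extend functorially to adjunctions $f_*\dashv f^*$ between $V(X)$ and $V(Y)$, for all polynormal $f\colon X\to Y$. Lemma 2.4 holds with $V$ in place of $L$, and $V(X)$ is a singleton only if $X=0$.

**Proof** *Step 1: $L$ is a functor.* Write $f$ as a word in normal monomorphisms and normal epimorphisms, and let $f_*$ be the composite of their direct image maps. We must show that $f_*$ does not depend on the word.

If $rk=me$ is a normal factorization, then $r_*k_*=m_*e_*$ by (1). Taking $r=m$ invertible and $k$, $e$ identities, we see that an isomorphism induces the same map under either label. We may also bring any word into the form $m_1\cdots m_se_1\cdots e_t$ without changing $f_*$. Independence now follows from Lemma 1.1(i), together with Lemma 2.2(iii) and its dual.

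*Step 2: Completion.* With $a$ ranging over $L(X)$ and $b$ over $L(Y)$, put
$$f_*x=\bigvee_{a\le x}f_*a,\qquad f^*y=\bigwedge_{b\ge y}f^*b .$$
Both $f_*x\le y$ and $x\le f^*y$ say that $f_*a\le b$ for all $a\le x$ and $b\ge y$. So $f_*\dashv f^*$. Functoriality persists, since a join-preserving map is determined on a join-dense subset.

*Step 3: Short exact sequences.* Identify $L(K)$ with the elements of $L(X)$ below $\kappa$. Then $k^*b=b\wedge\kappa$ for $b\in L(X)$. So $L(K)$ is meet-dense, as well as join-dense, in the interval $[\bot,\kappa]$ of $V(X)$. This interval is therefore $V(K)$. Its inclusion preserves joins, so it equals $k_*$. The claim about $q^*$ is dual, and the last assertion follows from Lemma 2.3. ∎

**Notes** *On the origin of the construction.* The squares of Section 1 are the diamonds of the pyramid construction in [GJ]. Rule (F2) is modelled on the exchange relation in Quillen's Q-construction [Qu], where morphisms from $0$ to $X$ correspond to admissible subobjects of $X$.

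## 3 Diagram Chasing in Di-Exact Categories

We show that virtual subobjects can be chased like subgroups, and that this characterizes di-exactness. Then we explain how a chase yields morphisms and exact sequences in $\mathcal X$.

Suppose that each object of a category carries a bounded lattice, and that each map $f$ functorially induces an adjunction $f_*\dashv f^*$. Put $\operatorname{Im}f=f_*\top$ and $\operatorname{Ker}f=f^*\bot$. We call such elements *virtual images* and *virtual kernels*. The symbols $\ker f$ and $\operatorname{coker}f$ continue to denote maps of $\mathcal X$.

A map $m$ is an *embedding* if every $f$ with $\operatorname{Im}f\le\operatorname{Im}m$ factors uniquely through $m$. *Projections* are defined dually.

**3.1 Definition (Exact noetherian form – z-Ex)**
Such data are a *noetherian form* [GJ, Axioms 1–5] if the following hold.

- **(N1)** $f_*f^*y=y\wedge\operatorname{Im}f$ and $f^*f_*x=x\vee\operatorname{Ker}f$.
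- **(N2)** Every $f$ is a composite $me$, where $m$ is an embedding with $\operatorname{Im}m=\operatorname{Im}f$, and $e$ is a projection with $\operatorname{Ker}e=\operatorname{Ker}f$.
- **(N3)** Virtual images are closed under binary meets, and virtual kernels under binary joins.

We call a noetherian form on $\mathcal X_p$ *exact* if, for every short exact sequence $(k,q)$ in $\mathcal X$, the map $k$ is an embedding, $q$ is a projection, and $\operatorname{Im}k=\operatorname{Ker}q$.

**3.2 Theorem (Di-exactness via diagram chasing – z-Ex)**
For a z-exact category $\mathcal X$ the following are equivalent.

(I) $\mathcal X$ is di-exact.

(II) $\mathcal X_p$ admits an exact noetherian form.

If these hold, then $V$ is such a form.

**Proof** (I) ⇒ (II) By Proposition 2.6, each $m\in\mathcal M$ induces an isomorphism $m_*$ onto $[\bot,\operatorname{Im}m]$. Hence $m^*m_*=1$ and $m_*m^*y=y\wedge\operatorname{Im}m$. The dual holds for $e\in\mathcal E$. For $f=me$ we obtain $\operatorname{Im}f=\operatorname{Im}m$, $\operatorname{Ker}f=\operatorname{Ker}e$, and (N1).

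Further, $\operatorname{Im}f=\bot$ if and only if the domain of $m$ is zero. So, for composable polynormal maps,
$$vu=0\iff\operatorname{Im}u\le\operatorname{Ker}v. \tag{3}$$

Let $(k,q)$ be short exact. Then $\operatorname{Im}k=\operatorname{Ker}q$. If $\operatorname{Im}f\le\operatorname{Im}k$, then $qf=0$ by (3). So $f$ factors uniquely through $k$, and the factor is polynormal by Lemma 1.1(ii). Thus $k$ is an embedding. Since $k_*$ reflects the order, induction shows that every map in $\mathcal M$ is an embedding. Together with the dual statement, this proves (N2) and exactness.

For normal monomorphisms $k$ and $l$, equation (1) gives $k^*l_*=(l/k)_*(k/l)^*$ on flags. Iterating, we see that $m^*\operatorname{Im}m'$ is a virtual image for all $m,m'\in\mathcal M$ with a common codomain. Hence so is $m_*m^*\operatorname{Im}m'=\operatorname{Im}m\wedge\operatorname{Im}m'$. With its dual, this is (N3).

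(II) ⇒ (I) The short exact sequence $0\to0\to0$ shows that the lattice of $0$ is a singleton. So zero maps have image $\bot$.

Let $k$ be a normal monomorphism, followed by a normal epimorphism $r$. Factor $rk=me$ as in (N2), and put $n=\ker r$ and $n'=\ker(rk)$. By (N3), $\operatorname{Im}k\wedge\operatorname{Im}n=\operatorname{Im}w$ for some $w$. This map factors through both $k$ and $n$, so $w=kw'$ with $rkw'=0$.

Embeddings have trivial virtual kernel by (N2), so $k^*k_*=1$. Hence
$$\operatorname{Im}w'=k^*\operatorname{Im}n=\operatorname{Ker}(rk).$$
Since $\operatorname{coker}(n')w'=0$ and $rkn'=0$, we find
$$\operatorname{Ker}(rk)=\operatorname{Im}w'\le\operatorname{Ker}(\operatorname{coker}n')=\operatorname{Im}n'\le\operatorname{Ker}(rk).$$
Thus $e$ and $\operatorname{coker}n'$ are projections with the same virtual kernel, and $e$ is a normal epimorphism. Dually, $m$ is a normal monomorphism. ∎

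For the rest of Sections 3 and 4, $\mathcal X$ is di-exact and carries the form $V$.

**3.3 Proposition (Virtual exactness is exactness – DEx)**

(i) For polynormal $v$, the greatest virtual image below $\operatorname{Ker}v$ is $\operatorname{Im}(\ker v)$.

(ii) A $\mathbb Z$-indexed sequence of polynormal maps is long exact if and only if $\operatorname{Im}u=\operatorname{Ker}v$ for all consecutive maps $u$, $v$.

**Proof** (i) By (3), $\operatorname{Im}u\le\operatorname{Ker}v$ exactly when $u$ factors through $\ker v$.

(ii) Necessity follows from the exactness of $V$. Conversely, factor $u=me$ and $v=m'e'$ as in Lemma 1.1. If $\operatorname{Im}m=\operatorname{Ker}e'$, then (i) shows that $m$ and $\ker e'$ are embeddings with the same image. So $m=\ker e'$. Dually, $e'=\operatorname{coker}m$. The sequence is spliced from these short exact sequences. ∎

A zigzag $\zeta$ from $X$ to $Y$ has a *forward chase* $\zeta_*\colon V(X)\to V(Y)$. It takes direct images along forward arrows and inverse images along backward arrows. The *backward chase* $\zeta^*$ is the forward chase of the reversed zigzag.

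**3.4 Proposition (Morphism induced by a zigzag – DEx)**
If $\zeta_*\bot=\bot$ and $\zeta^*\top=\top$, then $\zeta$ induces a polynormal map $[\zeta]\colon X\to Y$ with $[\zeta]_*=\zeta_*$. For any ladder between two such zigzags, the induced maps commute with the first and last rungs.

**Proof** Each arrow of $\zeta$ is a step, traversed either *inward* (as in a path) or *outward*. Suppose an outward step $\sigma$ is followed by an inward step $\tau$. Replace them by the inward step $\tau/\sigma$ and the outward step $\sigma/\tau$.

This changes neither chase. For steps of different types, this is functoriality of $V$. For a pullback $kl'=lk'$ of normal monomorphisms, we have $\operatorname{Im}k'=l^*\operatorname{Im}k$, and so
$$k_*l'_*k'^*x=l_*(x\wedge\operatorname{Im}k')=l_*x\wedge\operatorname{Im}k=k_*k^*l_*x .$$
Hence $l'_*k'^*=k^*l_*$. The case of a pushout is dual.

Always replace the leftmost such pair. After finitely many replacements, the zigzag runs inward along a path $p$ from $X$, and then outward along a path $p'$ from $Y$.

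Inward chasing preserves $\bot$ and $\top$. So the hypotheses say that $p'\cdot\bot=\bot$ and $p\cdot\top=\top$. By Lemma 2.3 and its dual, the epi steps of $p'$ and the mono steps of $p$ are invertible. These are all the backward arrows. Inverting them and composing defines $[\zeta]$, and $[\zeta]_*=\zeta_*$.

Since the squares are functorial, a ladder is carried along by each replacement, with its end rungs unchanged. This proves the last claim. ∎

We need one more lattice identity. It builds on the *Restricted Modular Law*, valid in every noetherian form ([GJ]; see also [DGJRV, Section 1]). This law states that, for $x\le w$,
$$(x\vee y)\wedge w=x\vee(y\wedge w)$$
in each of two cases:

- **(R1)** $y$ is a virtual kernel and $w$ is a virtual image;
- **(R2)** $y$ is a virtual image and $x$ is a virtual kernel.

For homology, we need it when $x$ is a virtual image and $w$ is a virtual kernel, which neither case covers.

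**3.5 Lemma (Modularity of a normal subobject – DEx)**
Let $a=\operatorname{Im}k$ for a normal monomorphism $k$ into $X$, and let $b\in V(X)$ be a virtual image.

(i) The join $a\vee b$ is a virtual image.

(ii) If $z\ge b$ is a virtual kernel, then $(a\vee b)\wedge z=(a\wedge z)\vee b$.

**Proof** (i) Write $b=\operatorname{Im}(l_1\cdots l_s)$ with normal monomorphisms $l_i$, and use induction on $s$. The case $s=0$ is trivial.

Put $u=l_1\cdots l_{s-1}$. By induction, $a\vee\operatorname{Im}u=\operatorname{Im}m$ with $m\in\mathcal M$. Both $k$ and $u$ factor through $m$, and the factor of $k$ is a normal monomorphism by (Z1). Replacing $X$ by the domain of $m$, we may assume $a\vee\operatorname{Im}u=\top$.

Let $q=\operatorname{coker}k$. Then $\operatorname{Im}(qu)=\top$, so $qu\in\mathcal E$. Repeated use of (ANN) gives $qul_s=l'e'$, where $e'\in\mathcal E$ and $l'$ is a normal monomorphism. Therefore
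$$a\vee b=q^*q_*b=q^*\operatorname{Im}l'=\operatorname{Ker}v,\qquad\text{where } v=\operatorname{coker}(l')\,q .$$
By Proposition 3.3(i), both $a$ and $b$ lie below $\operatorname{Im}(\ker v)\le\operatorname{Ker}v$. So $a\vee b=\operatorname{Im}(\ker v)$.

(ii) By Proposition 3.3(i), there is a normal monomorphism whose image $n$ satisfies $b\le n\le z$. Each of $a$ and $n$ is both a virtual image and a virtual kernel. We compute:
$$\begin{aligned}
(a\vee b)\wedge z&=(a\vee b)\wedge(a\vee n)\wedge z\\
&=(a\vee b)\wedge\bigl(n\vee(a\wedge z)\bigr)&&\text{by (R2)}\\
&=(a\wedge z)\vee\bigl(n\wedge(a\vee b)\bigr)&&\text{by (R1) and (i)}\\
&=(a\wedge z)\vee b\vee(a\wedge n)&&\text{by (R1)}\\
&=(a\wedge z)\vee b .
\end{aligned}$$
This proves the lemma. ∎

**Notes** *On exactness of the form.* Every variety of algebras carries some noetherian form, by a result of van Niekerk recalled in [DGJRV, Section 1]. The homological content of Theorem 3.2 lies in the compatibility with short exact sequences.

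*On induced morphisms.* Proposition 3.4 is a case of the Homomorphism Induction Theorem of [GJ], proved by their method. We included the proof because we need naturality for rungs which are not polynormal.

*On other diagram lemmas.* By Proposition 3.3(i), a virtual image lying below a virtual kernel is separated from it by an element which is both. This is the additional Axiom 6 of [DGJRV]. So the diagram lemmas of that paper apply to the form $V$ of any di-exact category.

## 4 The Long Exact Homology Sequence

We define homology as the interval between boundaries and cycles, and prove the Main Theorem. Complete lattices and join-preserving maps form a z-exact category. In it, maps $u$, $v$ are weakly exact precisely when $u_*\top=v^*\bot$, where $v^*$ is the right adjoint of $v$.

**4.1 Definition (Homology lattice and homology object – DEx)**
For a polynormal complex $(C,d)$, put $b_n=\operatorname{Im}d_{n+1}$ and $z_n=\operatorname{Ker}d_n$. Then $b_n\le z_n$ by (3). The *homology lattice* is the interval
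$$\mathcal H_n(C)=[b_n,z_n]\subseteq V(C_n).$$
A *homology object* representing it is the endpoint $H$ of a path $p$ from $C_n$ with $p\cdot\bot=b_n$ and $p\cdot\top=z_n$.

A degreewise polynormal chain map $h\colon C\to C'$ functorially induces the map $x\mapsto h_*x\vee b'_n$ on homology lattices. Its right adjoint is $y\mapsto h^*y\wedge z_n$.

Recall from [PV, Section 2.3] that $C$ is *subnormal* if each corestriction $\underline d_{n+1}$ of $d_{n+1}$ to the kernel of $d_n$ is normal. The object $H^c_nC$ is the cokernel of $\underline d_{n+1}$. *Cosubnormal* complexes and $H^k_nC$ are dual.

**4.2 Proposition (Basic properties of homology – DEx)**
Let $C$ be a polynormal complex.

(i) $C$ is exact if and only if every $\mathcal H_n(C)$ is a singleton.

(ii) Let $p$ lead to a homology object $H$. Write $p_!$ for the outward chase along $p$, and $p^!$ for the inward chase. Then $p_!\colon V(H)\to\mathcal H_n(C)$ is an isomorphism, and
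$$p_!p^!x=x\vee b_n\ \text{ if } x\le z_n,\qquad p_!p^!x=x\wedge z_n\ \text{ if }x\ge b_n .$$

(iii) Homology objects are unique up to isomorphism.

(iv) If $C$ is subnormal, then $H^c_nC$ is a homology object. If $C$ is cosubnormal, then $H^k_nC$ is one.

**Proof** (i) is Proposition 3.3(ii).

(ii) We prove this for any path, with $b=p_!\bot$ and $z=p_!\top$, by induction on its length. The empty path is trivial. By duality, let $p=k\cdot p'$ with $k$ a mono step. Then $b=k_*b'$ and $z=k_*z'$, and $k_*$ maps $[b',z']$ isomorphically onto $[b,z]$.

If $x\le z$, then $k^*x\le z'$, and $p_!p^!x=k_*(k^*x\vee b')=x\vee b$. If $x\ge b$, then $k^*x\ge b'$, and $p_!p^!x=k_*(k^*x\wedge z')=x\wedge z$.

(iii) Given two such paths, go outward along one and inward along the other. By (ii), both chases are isomorphisms. The map induced by Proposition 3.4 has virtual kernel $\bot$ and virtual image $\top$. So it is invertible by (N2).

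(iv) Let $k_n=\ker d_n$, and let $\underline d_n=m_ne_n$ be the normal factorization. Then $z_n=\operatorname{Ker}e_n=\operatorname{Im}k_n$ and $b_n=k_{n*}\operatorname{Im}m_{n+1}$. So the path $(k_n,\operatorname{coker}m_{n+1})$ is as required. The second claim is dual. ∎

**4.3 Theorem (Long exact homology sequence – DEx)**
Let $A\xrightarrow{f}B\xrightarrow{g}C$ be a short exact sequence of chain complexes, with $B$ polynormal. Then $A$ and $C$ are polynormal, and the following hold.

(i) There is a weakly exact sequence
$$\cdots\to\mathcal H_n(A)\to\mathcal H_n(B)\to\mathcal H_n(C)\xrightarrow{\ \partial\ }\mathcal H_{n-1}(A)\to\cdots$$
It is natural for degreewise polynormal morphisms of such short exact sequences.

(ii) If $A$, $B$, $C$ have homology objects in all degrees, then this sequence is obtained by applying $V$ to a long exact sequence in $\mathcal X$:
$$\cdots\to H_nA\to H_nB\to H_nC\to H_{n-1}A\to\cdots$$

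**Proof** The complexes $A$ and $C$ are polynormal by Lemma 1.1(ii).

*Step 1: Transport to $B$.* Let $d$, $b_n$, $z_n$ refer to $B$, and put $a_n=\operatorname{Im}f_n=\operatorname{Ker}g_n$. From $fd^A=df$ we get $f_*\operatorname{Im}d^A_{n+1}=d_*a_{n+1}$ and $\operatorname{Ker}d^A_n=f^*z_n$. The dual formulas hold for $C$. So $f_*$ and $g^*$ provide identifications
$$\mathcal H_n(A)=[\,d_*a_{n+1},\ a_n\wedge z_n\,],\qquad\mathcal H_n(C)=[\,a_n\vee b_n,\ d^*a_{n-1}\,].$$
In these terms, the maps of the sequence are as follows, the last row being the definition of $\partial$.

| Map | Direct image | Right adjoint |
|---|---|---|
| $\mathcal H_n(A)\to\mathcal H_n(B)$ | $x\mapsto x\vee b_n$ | $y\mapsto y\wedge a_n$ |
| $\mathcal H_n(B)\to\mathcal H_n(C)$ | $x\mapsto x\vee a_n$ | $y\mapsto y\wedge z_n$ |
| $\mathcal H_n(C)\to\mathcal H_{n-1}(A)$ | $x\mapsto d_*x$ | $y\mapsto d^*y$ |

The maps in the last row land in the stated intervals, because
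$$d_*(a_n\vee b_n)=d_*a_n,\qquad d_*d^*a_{n-1}=a_{n-1}\wedge b_{n-1},$$
$$d^*d_*a_n=a_n\vee z_n,\qquad d^*(a_{n-1}\wedge z_{n-1})=d^*a_{n-1}.$$

*Step 2: Weak exactness.* At each term we compare the direct image of $\top$ with the inverse image of $\bot$.

- At $\mathcal H_n(C)$, they are $z_n\vee a_n$ and $d^*d_*a_n$. These agree by (N1).
- At $\mathcal H_n(A)$, they are $d_*d^*a_n$ and $b_n\wedge a_n$. These agree by (N1).
- At $\mathcal H_n(B)$, they are $(a_n\wedge z_n)\vee b_n$ and $(a_n\vee b_n)\wedge z_n$. These agree by Lemma 3.5(ii).

*Step 3: Naturality.* Consider a degreewise polynormal morphism of short exact sequences, with middle component $\beta\colon B\to B'$. It acts on $\mathcal H_n(C)$ by $x\mapsto\beta_*x\vee a'_n\vee b'_n$, and on $\mathcal H_{n-1}(A)$ by $x\mapsto\beta_*x\vee d'_*a'_n$. It commutes with $\partial$, since
$$d'_*(\beta_*x\vee a'_n\vee b'_n)=\beta_*d_*x\vee d'_*a'_n .$$
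The other squares commute by functoriality. This proves (i).

*Step 4: Passage to objects.* Choose paths to the homology objects, and write each $d_n$ as a word in normal monomorphisms and normal epimorphisms. Consider the zigzags
$$A_n\xrightarrow{f}B_n,\qquad B_n\xrightarrow{g}C_n,\qquad C_n\xleftarrow{g}B_n\xrightarrow{d}B_{n-1}\xleftarrow{f}A_{n-1}.$$
Extend each one, at both ends, by the chosen paths. We obtain zigzags between consecutive homology objects.

By Proposition 4.2(ii), their forward and backward chases are the adjoint pairs of Step 1. In particular, the forward chases preserve $\bot$ and the backward chases preserve $\top$. By Proposition 3.4, they are induced by polynormal maps of $\mathcal X$. By Step 2, consecutive maps satisfy $\operatorname{Im}u=\operatorname{Ker}v$. So they form a long exact sequence by Proposition 3.3(ii). ∎

**4.4 Corollary (Subnormal and cosubnormal complexes – DEx)**
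Let $A\to B\to C$ be a short exact sequence of complexes, each of which is subnormal or cosubnormal. Put $H_n=H^c_n$ for the subnormal ones and $H_n=H^k_n$ for the cosubnormal ones. Then there is a long exact sequence in $\mathcal X$:
$$\cdots\to H_nA\to H_nB\to H_nC\to H_{n-1}A\to\cdots$$
It is natural for all morphisms of short exact sequences whose corresponding terms are of the same kind.

**Proof** Combine Theorem 4.3(ii) with Proposition 4.2(iv). In Step 4, use the paths from the proof of 4.2(iv) and the word $d_n=k_{n-1}m_ne_n$, or their duals. These are functorial for arbitrary chain maps. So a morphism of short exact sequences gives ladders between the zigzags, and Proposition 3.4 yields naturality. ∎

**4.5 Corollary (Two out of three – DEx)**
Let $A\to B\to C$ be a short exact sequence of complexes with $B$ polynormal. If two of the three are exact, then so is the third.

**Proof** In a weakly exact sequence, a term between two zero terms is zero. Apply Theorem 4.3(i) and Proposition 4.2(i). ∎

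**Notes** *On the two homology theorems of [PV].* Corollary 4.4 contains [PV, Theorem 2.4.2]. It also explains the dimension shift in [PV, Theorem 2.4.4]. There, a degreewise normal map of exact complexes has a subnormal kernel $K$, a normal image $I$ and a cosubnormal cokernel $Q$. Two applications of Corollary 4.4 give $H^k_{n+1}Q\cong H_nI\cong H^c_{n-1}K$.

*On Grandis's homology sequence.* Grandis constructs a homology sequence in his homological categories, and proves it exact under modularity conditions [Gr]; see also [Fr]. Once $V$ is available, Steps 1 and 2 follow that pattern. The modularity conditions are supplied here by Theorem 3.2 and Lemma 3.5.

*On minimal conditions.* For normal complexes, [PV] notes that the weaker axiom of sub-di-exactness suffices. Our theorem enlarges the class of complexes and keeps di-exactness. By Theorem 3.2, no weaker axiom provides an exact noetherian form.

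## 5 Obstructions to Further Extension

We rule out three stronger versions of Theorem 4.3. First, homology cannot always be taken in $\mathcal X$, even for the *weakly normal* complexes of [PV]. These are the complexes for which each induced map from the cokernel of $d_{n+1}$ to the kernel of $d_{n-1}$ is normal.

**5.1 Example (A weakly normal complex without a homology object)**
Take as objects the sets $\emptyset,1,2,3,4,12,34,1234$, where $12$ stands for $\{1,2\}$, and so on. The maps are the empty maps, the identities, and the composites of the partial identities
$$1\to12\to2,\qquad3\to34\to4,\qquad12\to1234\to34 .$$
This category is z-exact, and the displayed sequences are its only non-trivial short exact sequences. The remaining non-zero, non-identity maps are $1\to1234$, with cokernel $34$, and $1234\to4$, with kernel $12$. Each object has at most one proper non-zero normal subobject, so (ANN) holds.

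Consider the short exact sequence of complexes
$$(1\to12\to\emptyset)\longrightarrow(1\to1234\to4)\longrightarrow(\emptyset\to34\to4).$$
The middle complex is weakly normal. The outer ones are normal, and their only non-zero homology objects are $2$ and $3$, in the middle degree. A long exact sequence would therefore contain a short exact sequence $2\to H\to3$. There is none.

The other two obstructions apply to every target category.

**5.2 Definition (Homology theory)**
A *homology theory* on $\mathcal X$, with values in a z-exact category $\mathcal T$, consists of functors $H_n$ from all chain complexes in $\mathcal X$ to $\mathcal T$, together with natural connecting maps for short exact sequences. We require that the $H_n$ vanish on exact complexes, and that the resulting long sequences be weakly exact. The theory is *exact* if these sequences are long exact.

Write $\langle u\rangle$ for a map $u$, viewed as a complex in degrees $1$ and $0$.

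**5.3 Theorem (No extension to arbitrary complexes)**
The category of finite sets and relations is di-exact. If $P$ is a one-element set, then every homology theory on this category vanishes on the normal, non-exact complex $\langle0\to P\rangle$.

**Proof** The empty set is a zero object. The kernel of a relation is the inclusion of the set of elements related to nothing, and cokernels are dual. So the normal maps are the partial bijections. These compose, so (ANN) holds.

Let $D=\{1,2\}$. Let $i_1,i_2\colon P\to D$ be the two injections, and $p_1,p_2$ their converses. Put $\Delta=i_1\cup i_2$, and define $\xi\colon D\to D$ by $\xi i_1=i_1$ and $\xi i_2=\Delta$. Then
$$p_2\xi=p_2,\qquad\xi\Delta=\Delta,\qquad p_1\Delta=1_P .$$
Listing the degree $1$ component of a chain map first, we have short exact sequences
$$\begin{aligned}
&(S_1)&&\langle1_P\rangle\xrightarrow{(i_1,i_1)}\langle\xi\rangle\xrightarrow{(p_2,p_2)}\langle1_P\rangle,\\
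&(S_2)&&\langle\Delta\rangle\xrightarrow{(i_2,1)}\langle\xi\rangle\xrightarrow{(p_1,0)}\langle P\to0\rangle,\\
&(S_3)&&\langle0\to P\rangle\xrightarrow{(0,1)}\langle1_P\rangle\xrightarrow{(1,0)}\langle P\to0\rangle .
\end{aligned}$$
By $(S_1)$, all $H_n\langle\xi\rangle$ vanish.

The chain maps $(0,\Delta)$, $(\Delta,\Delta)$ and the identity form a morphism from $(S_3)$ to $(S_2)$. The first of them factors through the exact complex $\langle1_P\rangle$, via $(1,\Delta)$. So it is zero in homology. By naturality, the connecting maps of $(S_2)$ vanish.

Weak exactness for $(S_2)$ now gives $H_n\langle P\to0\rangle=0$ for all $n$. Then $(S_3)$ gives $H_n\langle0\to P\rangle=0$ for all $n$. ∎

The category of finite $2$-groups is di-exact. Every subgroup of a finite $2$-group is subnormal, so every map is polynormal. Theorem 4.3 therefore provides a homology theory on this category which detects exactness. We show that no such theory can be exact.

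**5.4 Theorem (Weak exactness cannot be strengthened)**
Every exact homology theory on the category of finite $2$-groups vanishes on $\langle0\to\mathbb F_2\rangle$.

**Proof** Fix $n$ and put $J(G)=H_n\langle0\to G\rangle$. This functor preserves the zero object, hence zero maps.

*Step 1: Semidirect products.* Let $G=N\rtimes S$. There is a short exact sequence
$$\langle0\to N\rangle\to\langle S\to G\rangle\to\langle S\to G/N\rangle$$
whose last term is exact. So $J(N)\to H_n\langle S\to G\rangle$ is invertible. We obtain a map
$$\rho\colon J(G)\to H_n\langle S\to G\rangle\cong J(N),$$
natural for homomorphisms which respect $N$ and $S$. If $N'$ is any normal complement of $S$, the same argument shows that the composite $J(N')\to J(G)\xrightarrow{\rho}J(N)$ is invertible.

*Step 2: A wreath product.* Let $U=\{1,u_1,u_2,u_3\}$ be the Klein four-group. Put $N=\mathbb F_2[U]$ and $G=N\rtimes U$. Then $s(u)=(1+u,u)$ defines a homomorphism $s\colon U\to G$. Let $\lambda\colon N\to\mathbb F_2$ take the coefficient of $u_3$, and put
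$$\varphi=J(\lambda)\,\rho\,J(s)\colon J(U)\to J(\mathbb F_2).$$

Let $\iota_j\colon U_j\to U$ be the inclusion of $\{1,u_j\}$, and let $N_j=\{0,1+u_j\}$. As $u_j$ fixes $1+u_j$, we have an abelian subgroup $N_j\times U_j$ of $G$. In it, $s(U_j)$ is a normal complement of $U_j$.

By Step 1, $\varphi J(\iota_j)$ is an isomorphism $J(U_j)\to J(N_j)$ followed by $J(\lambda|_{N_j})$. Hence $\varphi J(\iota_j)$ is zero for $j=1,2$, and invertible for $j=3$.

*Step 3: $\varphi=0$.* Let $\pi\colon U\to U/U_1$ be the quotient map. By exactness, $J(\pi)$ is the cokernel of $J(\iota_1)$ followed by a monomorphism. Since $\pi\iota_2$ is invertible, this monomorphism is a split epimorphism, hence invertible.

So $\varphi=\varphi'J(\pi)$ for some $\varphi'$. Now $\varphi'J(\pi\iota_2)=\varphi J(\iota_2)=0$ gives $\varphi'=0$. Thus the isomorphism $\varphi J(\iota_3)$ is a zero map, and $J(\mathbb F_2)=0$. ∎
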